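\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Two-weight bounds for the minimal operator in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two-weight theorems for the minimal operator on the line fail in every dimension $n\geq2$, for every $0<p<\infty$, unless a hypothesis such as doubling is added. The $W_p$ condition does not imply the weak-type inequality, and neither does testing over all measurable sets. The weak-type inequality does not imply the strong one. We give conditions that do characterize both inequalities, and we settle the corresponding questions for the geometric maximal operator. The counterexamples come from placing a discrete reverse Hardy inequality in the corners of a family of cubes.
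\end{abstract}

\maketitle

\section{Introduction}

Let $\m$ denote the minimal operator in $\R^n$,
\[
 \m f(x)=\inf_{Q\ni x}\av{f}{Q},\qquad \av{f}{Q}=\frac1{|Q|}\int_Q f,
\]
where $Q$ runs over the open axis-parallel cubes. The function $f$ takes values in $[0,\infty]$, and we agree that $1/0=\infty$, $1/\infty=0$ and $0\cdot\infty=0$. Cruz-Uribe and Neugebauer \cite{CN} introduced this operator to study the reverse H\"older classes. The map $f\mapsto1/\m(1/f)$ is known as the harmonic maximal operator.

A \emph{pair of weights} $(u,v)$ consists of two nonnegative locally integrable functions with $v>0$ almost everywhere. Fix $0<p<\infty$ and put $\sigma=v^{1/(p+1)}$. The two-weight problem for $\m$ asks which pairs satisfy the strong-type inequality
\begin{equation}\tag{S}\label{S}
 \int(\m f)^{-p}u\leq C\int f^{-p}v,
\end{equation}
and which satisfy the weak-type inequality
\begin{equation}\tag{W}\label{W}
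 u(\{\m f<\lambda\})\leq C\lambda^p\int f^{-p}v,\qquad\lambda>0.
\end{equation}
For a measurable set $F$, let $\sigma_F$ equal $\sigma$ on $F$ and $\infty$ elsewhere. Taking $f=\sigma_F$ in \eqref{S} gives the Sawyer-type testing condition
\begin{equation}\tag{T}\label{T}
 \int_F(\m\sigma_F)^{-p}u\leq C\sigma(F).
\end{equation}
When $F$ ranges over cubes, this condition is called $W_p^*$. Both \eqref{W} and $W_p^*$ imply the Muckenhoupt-type condition
\begin{equation}\tag{$W_p$}\label{Wp}
 \av{u}{Q}\leq C\av{\sigma}{Q}^{p+1}\qquad\text{for all cubes }Q.
\end{equation}

Cruz-Uribe, Neugebauer and Olesen \cite{CNO} proved that on the line the four conditions \eqref{S}, \eqref{W}, $W_p^*$ and $W_p$ are equivalent. Cruz-Uribe \cite{CU} extended the two-weight characterizations to $\R^n$ under doubling hypotheses on the weights. Duffee and Moen \cite{DM} later studied general bases, testing over unions of sets from the basis in the manner of Jawerth \cite{J}. That method passes through a maximal operator taken with respect to $\sigma$, whose boundedness is not automatic.

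As far as we know, it has remained open whether the one-dimensional theorem holds in $\R^n$ for arbitrary weights. We prove that no nontrivial part of it does.

\begin{theorem}\label{main}
Let $n\geq2$ and $0<p<\infty$. For each of the following statements there is a pair of bounded weights on $\R^n$ that satisfies it.
\begin{enumerate}
\item[(a)] \eqref{T} holds uniformly over all measurable sets $F$, but \eqref{W} fails.
\item[(b)] \eqref{W} holds, but $W_p^*$ fails.
\item[(c)] \eqref{W} holds and \eqref{T} holds uniformly over all measurable sets $F$, but \eqref{S} fails.
\end{enumerate}
\end{theorem}

Thus $W_p$ implies none of the other three conditions, \eqref{W} and $W_p^*$ are independent, and even together they do not give \eqref{S}. Enlarging the class of test sets does not help.

The proof starts from a feature of higher dimensions that Sj\"ogren \cite{Sj} used for the maximal operator with respect to a non-doubling measure: many sets of the basis can share a region while each keeps a private tip. We concentrate both weights near the upper corners of a family of unit cubes. Every cube that reaches beyond these corners is made harmless by taking $v$ comparatively large there. The remaining cubes see the weights only through the coordinatewise order, and on them $\m$ acts as a discrete Hardy operator. In the plane this order already encodes any family of intervals, and dyadic intervals give the examples we need. A finite two-parameter Hardy operator also underlies Wang's recent counterexample for one-sided maximal operators \cite{Wa}.

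Since testing on sets fails, a characterization has to record how the cubes overlap. Linearization and duality, in the spirit of \cite{J}, provide one.

\begin{theorem}\label{char}
Let $n\geq1$, $0<p<\infty$ and $r=p/(p+1)$. A pair of weights satisfies \eqref{S} if and only if
\begin{equation}\label{family}
 \sum_j\lambda_j^r\,u(E_j)\leq C\int\Big(\sum_j\lambda_j\frac{u(E_j)}{|Q_j|}\ind_{Q_j}\Big)^r\sigma
\end{equation}
for all finite families of cubes $Q_j$, pairwise disjoint measurable sets $E_j\subseteq Q_j$ and numbers $\lambda_j>0$. It satisfies \eqref{W} if and only if \eqref{family} holds whenever all the $\lambda_j$ equal $1$.
\end{theorem}

For a single cube, \eqref{family} is exactly $W_p$.

Our last result concerns the geometric maximal operator
\[
 M_0f(x)=\sup_{Q\ni x}\exp\av{\log f}{Q}.
\]
We assume here that $\log v$ is locally integrable and that $fv\in L^1$. Since $M_0(f^p)=(M_0f)^p$, it suffices to consider the inequalities
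\begin{equation}\label{geo}
 u(\{M_0f>\lambda\})\leq\frac C\lambda\int fv,\qquad\quad\int(M_0f)\,u\leq C\int fv.
\end{equation}
Yin and Muckenhoupt \cite{YM} proved that on the line the first is equivalent to
\begin{equation}\tag{$W_\infty$}\label{Winf}
 \av{u}{Q}\leq C\exp\av{\log v}{Q}\qquad\text{for all cubes }Q,
\end{equation}
and the second to a testing condition. Higher dimensions are treated in \cite{CU,DM}.

\begin{theorem}\label{geometric}
\leavevmode
\begin{enumerate}
\item[(a)] For $n\geq2$ there is a pair of weights that satisfies $W_\infty$, but for which the first inequality in \eqref{geo} fails and \eqref{W} fails for every $0<p<\infty$.
\item[(b)] For $n\geq1$, each inequality in \eqref{geo} holds for all $f$ if and only if it holds for the functions $f=v^{-1}\ind_Q$, with $Q$ a cube.
\end{enumerate}
\end{theorem}

By Jensen's inequality, the pair in (a) satisfies $\av{u}{Q}\leq C\av{v^\theta}{Q}^{1/\theta}$ for every $\theta>0$. So no power bump of this form can replace doubling. The strong-type half of (b) is a standard Carleson embedding argument. We include it for comparison with Theorem~\ref{main} and do not claim it as new.

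All three proofs are completed at the end of Section~2.

\section{The discrete model and its applications}

Throughout, $M$ is the uncentered Hardy--Littlewood maximal operator over cubes. The only outside facts we use are the boundedness of $M$ on $L^2(\R^n)$ and the finite Vitali covering lemma.

\begin{definition}
A \emph{configuration} consists of an integer $N\geq1$, a nonempty family $\mathcal I$ of nonempty intervals of $\{1,\dots,N\}$, numbers $a_I>0$ for $I\in\mathcal I$, and a number $t\geq1$.
\end{definition}

Given a configuration, write $|I|$ for the cardinality of $I$ and set
\[
 s_0=t,\qquad s_1=\dots=s_N=1,\qquad I^*=I\cup\{0\},\qquad H\varphi(I)=\sum_{i\in I^*}\varphi_i.
\]
The discrete analogue of \eqref{W} is
\begin{equation}\label{w}
 \sum_{I\in\mathcal I:\,H\varphi(I)<\lambda}a_I\leq K\lambda^p\sum_{i=0}^Ns_i^{p+1}\varphi_i^{-p}
 \qquad\text{for all }\varphi_i\in[0,\infty],\ \lambda>0.
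\end{equation}
The discrete analogue of \eqref{T} is
\begin{equation}\label{t}
 \sum_{I\in\mathcal J}a_I\,(Hs(I))^{-p}\leq K\sum_{i\in\bigcup_{I\in\mathcal J}I^*}s_i
 \qquad\text{for all }\mathcal J\subseteq\mathcal I.
\end{equation}

\begin{lemma}\label{forest}
Let $N$ be a multiple of $2^L$. Let $\mathcal I$ consist of the dyadic intervals of $\{1,\dots,N\}$ of lengths $1,2,\dots,2^L$, and let $a_I=|I|^{p+1}$. Then \eqref{w} holds with $K=(1-2^{-p})^{-1}$. If $t\geq2^L$, then \eqref{t} holds with the same constant.
\end{lemma}

\begin{proof}
For $J\in\mathcal I$ we have
\begin{equation}\label{pack}
 \sum_{I\subseteq J}a_I=|J|\sum_{1\leq2^k\leq|J|}2^{kp}\leq K|J|^{p+1}.
\end{equation}
To prove \eqref{w} we may assume that every $\varphi_i$ is positive. The maximal intervals $J$ with $H\varphi(J)<\lambda$ are pairwise disjoint. For each of them, H\"older's inequality gives
\[
 |J|^{p+1}\leq\Big(\sum_{i\in J}\varphi_i\Big)^p\sum_{i\in J}\varphi_i^{-p}\leq\lambda^p\sum_{i\in J}\varphi_i^{-p}.
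\]
Summing over $J$ and using \eqref{pack} proves \eqref{w}.

For \eqref{t}, let $J$ run over the maximal members of $\mathcal J$. Since $Hs(I)\geq t\geq|J|$, the left side of \eqref{t} is at most
\[
 Kt^{-p}\sum_J|J|^{p+1}\leq K\sum_J|J|.
\]
This is at most the right side.
\end{proof}

We now place a configuration in $\R^n$, $n\geq2$. For $1\leq i\leq N$ and an interval $I=\{\alpha,\dots,\beta\}$, define the lattice points
\begin{align*}
 y_0&=(1,\dots,1),\\
 y_i&=(2i+1,\ 2(N-i)+3,\ 1,\dots,1),\\
 x_I&=(2\beta+2,\ 2(N-\alpha)+4,\ 2,\dots,2).
\end{align*}
If $i\in I^*$, each coordinate of $y_i$ is smaller than the corresponding coordinate of $x_I$. If $i\notin I^*$, some coordinate of $y_i$ is larger.

Take $\delta>0$ with $\rho:=(2N+3)\delta\leq1/4$, and put
\begin{gather*}
 X_I=\delta\big(x_I+(0,1)^n\big),\qquad Y_i=\delta\big(y_i+(0,1)^n\big),\\
 P_I=\delta\big(x_I+(1,\dots,1)\big)+(-1,0)^n,\qquad\Omega=(-1,\rho)^n.
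\end{gather*}
The cells $X_I$ and $Y_i$ are pairwise disjoint and lie in $(0,\rho)^n$. The unit cube $P_I$ satisfies
\begin{equation}\label{PI}
 X_I\subseteq P_I\subseteq\Omega,\qquad Y_i\subseteq P_I\ \text{ if }i\in I^*,\qquad Y_i\cap P_I=\emptyset\ \text{ if }i\notin I^*.
\end{equation}

The next lemma disposes of any cube on a fixed portion of which $v$ is large.

\begin{lemma}\label{portion}
If $E\subseteq Q$ is measurable and $|E|\geq\eta|Q|$ with $\eta>0$, then
\[
 \av{f}{Q}^{-p}\leq\eta^{-p-2}\av{f^{-p/2}\ind_E}{Q}^2.
\]
\end{lemma}

\begin{proof}
We have $\av{f}{Q}\geq\eta\av{f}{E}$. By Jensen's inequality,
\[
 \av{f}{E}^{-p/2}\leq\av{f^{-p/2}}{E}\leq\eta^{-1}\av{f^{-p/2}\ind_E}{Q}.\qedhere
\]
\end{proof}

\begin{theorem}\label{transfer}
Let $n\geq2$, and let $\mathcal C_1,\mathcal C_2,\dots$ be configurations. There is a pair of weights on $\R^n$, with $0\leq u\leq1$ and $0<v\leq1$, that has the following properties.
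\begin{enumerate}
\item[(i)] If all the $\mathcal C_k$ satisfy \eqref{w} with one constant $K$, then \eqref{W} holds.
\item[(ii)] If all the $\mathcal C_k$ satisfy \eqref{t} with one constant $K$, then \eqref{T} holds uniformly over all measurable sets $F$.
\item[(iii)] For each $k$, writing $\mathcal C_k=(N,\mathcal I,a,t)$, there are a number $c>0$, a cube $\Omega_k$, disjoint sets $X_I\subseteq\Omega_k$ and a function $f_k$ such that
\[
 u(X_I)=ca_I,\qquad\m f_k\leq|I|+2\ \text{ on }X_I,\qquad\int f_k^{-p}v\leq c\,(N+t^{p+1}+1).
\]
If $t=1$, then $f_k$ is a constant multiple of $\sigma_{\Omega_k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first build the weights attached to one configuration. Let
\[
 D=(-2\rho,3\rho)^n,\qquad b=\delta^{-n}\max_Ia_I,\qquad u^0=\delta^{-n}\sum_Ia_I\ind_{X_I}.
\]
Define $\sigma^0$ on $\Omega$ by
\[
 \sigma^0=\begin{cases}
 \delta^{-n}s_i&\text{on }Y_i,\\
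 b^{1/(p+1)}&\text{on }(D\cap\Omega)\setminus\bigcup_iY_i,\\
 \delta&\text{on }\Omega\setminus D.
 \end{cases}
\]
Since $b^{1/(p+1)}$ is a fixed multiple of $\delta^{-n/(p+1)}$, we can choose $\delta$ so small that
\begin{equation}\label{small}
 (\sigma^0)^{p+1}\geq b\ \text{ on }D\cap\Omega,\qquad
 \int_{\Omega\setminus\bigcup_iY_i}\sigma^0\leq(5\rho)^nb^{1/(p+1)}+2^n\delta\leq1.
\end{equation}
Then choose $c>0$ so small that
\begin{equation}\label{c}
 c\,(\sigma^0)^{p+1}\leq1\ \text{ on }\Omega,\qquad cb\leq(\rho/3)^{p+2}.
\end{equation}

Carry this out for each $\mathcal C_k$, and translate the result by $10k\,e_1$. Call the translated cube $\Omega_k$. On $\Omega_k$ put $u=cu^0$ and $v=c(\sigma^0)^{p+1}$. On the set $G=\R^n\setminus\bigcup_k\Omega_k$ put $u=0$ and $v=1$. While working with one block we suppress its index and its translation.

Let $x\in X_I$ and let $Q$ be a cube containing $x$. Call $Q$
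\begin{itemize}
\item \emph{small} if its side is at most $2\rho$;
\item \emph{trapped} if it is not small and $Q\subseteq(-2,2\rho)^n$;
\item \emph{escaping} otherwise.
\end{itemize}
Let $\m_1f(x)$ be the infimum of $\av{f}{Q}$ over the small and escaping cubes, and $\m_2f(x)$ the infimum over the trapped ones. Then $\m f=\min(\m_1f,\m_2f)$ wherever $u>0$.

We claim that $\m_1$ always satisfies the strong-type inequality. Put $h=f^{-p/2}v^{1/2}$. A small cube lies in $D$, and $v\geq cb\geq u(x)$ on $D$ by \eqref{small} and \eqref{c}. Lemma~\ref{portion} with $E=Q$ gives
\[
 u(x)\av{f}{Q}^{-p}\leq\av{h}{Q}^2.
\]

Next, an escaping cube satisfies $|Q\cap G|\geq(\rho/3)|Q|$. If its side is at least $3$, this holds because all the $\Omega_k$ lie in the slab where the second coordinate belongs to $(-1,1/4)$. If its side is less than $3$, then $Q$ meets no other block. One of its edges meets $(0,\rho)$ and is not contained in $(-2,2\rho)$, so that edge contains $(-2,-1)$ or $(\rho,2\rho)$. The bound follows in this case too.

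Since $v=1$ on $G$, Lemma~\ref{portion} and \eqref{c} give, for an escaping cube,
\[
 u(x)\av{f}{Q}^{-p}\leq cb\,(\rho/3)^{-p-2}\av{h}{Q}^2\leq\av{h}{Q}^2.
\]
Thus $(\m_1f)^{-p}u\leq(Mh)^2$ in every block, and therefore
\begin{equation}\label{m1}
 \int(\m_1f)^{-p}u\leq C_n\int h^2=C_n\int f^{-p}v.
\end{equation}

Now let $Q$ be trapped. Then $|Q|\leq3^n$, and the lower endpoint of every edge of $Q$ is negative. Since $Q$ contains a point of $X_I$, it contains $Y_i$ for every $i\in I^*$. Setting $\varphi_i=\int_{Y_i}f$, we obtain
\begin{equation}\label{m2}
 \m_2f\geq3^{-n}H\varphi(I)\qquad\text{on }X_I.
\end{equation}
On $Y_i$ the weight $v$ equals $c\,\delta^{-n(p+1)}s_i^{p+1}$, so Jensen's inequality gives
\begin{equation}\label{cost}
 \int_{Y_i}f^{-p}v\geq c\,s_i^{p+1}\varphi_i^{-p}.
\end{equation}

To prove (i), combine \eqref{m2}, \eqref{w} and \eqref{cost}:
\[
 u(\Omega_k\cap\{\m_2f<\lambda\})\leq c\sum_{I:\,H\varphi(I)<3^n\lambda}a_I\leq3^{np}K\lambda^p\int_{\Omega_k}f^{-p}v.
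\]
Sum over $k$, and treat $\m_1$ by \eqref{m1} and Chebyshev's inequality.

For (ii), take $f=\sigma_F$, so that $\int f^{-p}v=\sigma(F)$. In block $k$, let $\mathcal J$ be the family of those $I$ for which $|Y_i\setminus F|=0$ for all $i\in I^*$. If $I\notin\mathcal J$, then $H\varphi(I)=\infty$ and $X_I$ contributes nothing to the integral of $(\m_2\sigma_F)^{-p}u$. If $I\in\mathcal J$, then $H\varphi(I)=c^{1/(p+1)}Hs(I)$. By \eqref{m2} and \eqref{t},
\[
 \int_{\Omega_k}(\m_2\sigma_F)^{-p}u\leq3^{np}c^{1/(p+1)}\sum_{I\in\mathcal J}a_I(Hs(I))^{-p}\leq3^{np}K\,\sigma(F\cap\Omega_k).
\]
Summing over $k$ and adding \eqref{m1} proves \eqref{T}.

For (iii), let $f_k$ equal $\delta^{-n}$ on each $Y_i$, equal $\sigma^0$ on the rest of $\Omega_k$, and equal $\infty$ off $\Omega_k$. By \eqref{PI} and \eqref{small}, on $X_I$ we have
\[
 \m f_k\leq\int_{P_I}f_k\leq|I^*|+1=|I|+2.
\]
Also,
\[
 \int f_k^{-p}v=c\sum_{i=0}^Ns_i^{p+1}+c\int_{\Omega\setminus\bigcup_iY_i}\sigma^0\leq c\,(N+t^{p+1}+1).
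\]
If $t=1$, then $f_k=\sigma^0=c^{-1/(p+1)}\sigma$ on $\Omega_k$.
\end{proof}

It remains to choose the configurations. In all three cases we take $N\geq t^{p+1}$, so that $\int f_k^{-p}v\leq3cN$.

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), let $\mathcal C_k$ have $t=k$ and $N\geq k^{p+1}$. Let $\mathcal I$ consist of the $N$ singletons, with $a_I=k^p$. Each term on the left of \eqref{t} is at most $1$, so \eqref{t} holds with $K=1$. By Theorem~\ref{transfer}, \eqref{T} holds uniformly in $F$. On the other hand,
\[
 u(\{\m f_k<4\})\geq cNk^p\geq\frac{k^p}3\int f_k^{-p}v,
\]
so \eqref{W} fails.

For (b) and (c), use the configurations of Lemma~\ref{forest} with $L=k$. In both cases \eqref{W} holds, by that lemma and Theorem~\ref{transfer}. The intervals of any one length partition $\{1,\dots,N\}$, and $|I|+2\leq3|I|$. Hence
\begin{equation}\label{log}
 \int_{\Omega_k}(\m f_k)^{-p}u\geq3^{-p}c\sum_{I\in\mathcal I}|I|=3^{-p}c\,(k+1)N\geq3^{-p-1}(k+1)\int f_k^{-p}v.
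\end{equation}

For (b), take $t=1$ and $N=2^k$. Then $f_k$ is a multiple of $\sigma_{\Omega_k}$, and \eqref{log} shows that $W_p^*$ fails along the cubes $\Omega_k$.

For (c), take $t=2^k$ and let $N\geq t^{p+1}$ be a multiple of $2^k$. Now \eqref{t} also holds, so \eqref{T} holds uniformly in $F$. By \eqref{log}, \eqref{S} fails.
\end{proof}

The characterization rests on one application of H\"older's inequality and on its case of equality.

\begin{proof}[Proof of Theorem~\ref{char}]
Given $Q_j$, $E_j$ and $\lambda_j$, write
\[
 h=\sum_j\lambda_j\frac{u(E_j)}{|Q_j|}\ind_{Q_j},\qquad U=\sum_j\lambda_j^ru(E_j),\qquad J=\int h^r\sigma.
\]
Then \eqref{family} reads $U\leq CJ$, and
\[
 \int fh=\sum_j\lambda_ju(E_j)\av{f}{Q_j}.
\]
Note that $p(1-r)=r$ and $v^{1-r}=\sigma$.

Suppose first that \eqref{family} holds, and let $B=\int f^{-p}v<\infty$. Then $f>0$ almost everywhere. Whenever $\int fh<\infty$, H\"older's inequality gives
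\begin{equation}\label{holder}
 J=\int(fh)^r(f^{-p}v)^{1-r}\leq\Big(\int fh\Big)^rB^{1-r}.
\end{equation}
By Lindel\"of's theorem, for each rational $\lambda$ the open set $\{\m f<\lambda\}$ is a countable union of cubes with average less than $\lambda$. So, by monotone convergence, it suffices to treat the infimum over a finite family of cubes $Q_j$ with finite averages. Split their union into disjoint sets $E_j\subseteq Q_j$ such that on $E_j$ the infimum is attained by $Q_j$.

For \eqref{S}, take $\lambda_j=\av{f}{Q_j}^{-p-1}$. Then
\[
 U=\sum_j\av{f}{Q_j}^{-p}u(E_j)=\int fh.
\]
Thus $U\leq CU^rB^{1-r}$ by \eqref{holder}, that is, $U\leq C^{p+1}B$.

For \eqref{W}, use only cubes with $\av{f}{Q_j}<\lambda$, and take $\lambda_j=1$. Then $U=u(\bigcup_jQ_j)$ and $\int fh\leq\lambda U$. Hence $U\leq C^{p+1}\lambda^pB$.

Conversely, fix a family as in the statement and discard the indices with $u(E_j)=0$. Put $f=\sigma h^{-1/(p+1)}$. Then
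\[
 \sum_j\lambda_ju(E_j)\av{f}{Q_j}=J=\int f^{-p}v,\qquad\m f\leq\av{f}{Q_j}\ \text{ on }E_j.
\]
If \eqref{S} holds, H\"older's inequality gives
\[
 U\leq\Big(\sum_j\lambda_ju(E_j)\av{f}{Q_j}\Big)^r\Big(\sum_j\av{f}{Q_j}^{-p}u(E_j)\Big)^{1-r}\leq C^{1-r}J.
\]
Now suppose that \eqref{W} holds and that all the $\lambda_j$ equal $1$. By Chebyshev's inequality, the indices with $\av{f}{Q_j}<2J/U$ account for at least half of $U$. Therefore $U/2\leq C(2J/U)^pJ$, which gives $U\leq2C^{1/(p+1)}J$.
\end{proof}

For the geometric maximal operator we use that the corners $x_{\{i\}}$ form an antichain. A cube that meets two of their cells must leave the union of the cubes $P_{\{i\}}$.

\begin{proof}[Proof of Theorem~\ref{geometric}]
(a) For $k\geq1$, take $N=k$ and $\delta=2^{-k-4}$. Translate the sets $X_{\{i\}}$ and $P_{\{i\}}$, $1\leq i\leq k$, by $z_k=2^{k+3}e_1$, and call the translates $X_{k,i}$ and $P_{k,i}$. Put
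\[
 u_{k,i}=\delta^{-n}\ind_{X_{k,i}},\qquad V_k=\bigcup_iP_{k,i},\qquad B_k=z_k+(-2,2)^n.
\]
Choose $\Lambda_k\geq1$ with $\delta^n\log\Lambda_k\geq k\log\delta^{-n}$, and define
\[
 u=\sum_{k,i}u_{k,i},\qquad v=1+\sup_{k,i}Mu_{k,i}+\sum_k\Lambda_k\ind_{B_k\setminus V_k}.
\]
With distances taken in the $\ell^\infty$ norm,
\begin{equation}\label{Mu}
 Mu_{k,i}(y)\leq\min\big(\delta^{-n},\operatorname{dist}(y,X_{k,i})^{-n}\big).
\end{equation}
So $v$ is locally bounded, and $v\geq1$.

We check $W_\infty$ with constant $1$. It is immediate when $u(Q)\leq|Q|$. This includes every cube that meets cells from two different blocks: if $k$ is the largest index involved, then the side of $Q$ is at least $k$ and $u(Q)\leq k^2$. If $Q$ meets only one cell $X_{k,i}$, then $v\geq Mu_{k,i}\geq\av{u}{Q}$ on $Q$, and the condition holds again.

In the remaining case $Q$ meets two cells $X_{k,i}$ and $X_{k,j}$ with $i<j$, and $|Q|<u(Q)\leq k$. In coordinates centered at $z_k$, the first two edges of $Q$ contain
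\[
 \delta\,(2j+1,\,2j+2)\qquad\text{and}\qquad\delta\,\big(2(k-i)+3,\,2(k-i)+4\big),
\]
respectively. A point whose first two coordinates lie in these intervals can belong to $P_{k,l}$ only if $l\geq j$ and $l\leq i$, which is impossible. Every other edge of $Q$ has length at least $\delta$ and meets $(2\delta,3\delta)$. Hence $Q$ contains a cube of side $\delta$ inside $B_k\setminus V_k$, and
\[
 \av{\log v}{Q}\geq k^{-1}\delta^n\log\Lambda_k\geq\log\delta^{-n}\geq\log\av{u}{Q}.
\]
This proves $W_\infty$.

By \eqref{Mu}, for $y\in V_k$ we have
\[
 v(y)\leq2+\delta^{-n}\ind_{\{|y-z_k|_\infty\leq2\rho\}}+2^n|y-z_k|_\infty^{-n}.
\]
Since $\rho^n\delta^{-n\theta}=(2k+3)^n\delta^{n(1-\theta)}$ is bounded in $k$ for each $0<\theta<1$, it follows that
\[
 A_\theta:=\sup_k\int_{V_k}v^\theta<\infty\qquad(0<\theta<1).
\]

Take $f=v^{-1}\ind_{V_k}$. Then $\int fv\leq2^n$. By Jensen's inequality on the unit cube $P_{k,i}$, we have $M_0f\geq A_{1/2}^{-2}$ on $X_{k,i}$. These $k$ cells have total $u$-measure $k$, so the first inequality in \eqref{geo} fails.

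Similarly, take $f=\sigma_{V_k}$. Then $\int f^{-p}v\leq A_{1/(p+1)}$, and $\m f\leq A_{1/(p+1)}$ on the same cells. So \eqref{W} fails for every $p$.

(b) Only sufficiency needs proof. Put
\[
 g=fv,\qquad\gamma_Q=\exp\av{\log v}{Q},\qquad\beta_Q=\av{g^{1/2}}{Q}^2,\qquad\Phi(\tau)=|\{(Mg^{1/2})^2>\tau\}|.
\]
Jensen's inequality gives $\exp\av{\log f}{Q}\leq\beta_Q/\gamma_Q$. The $L^2$ bound for $M$ gives $\int_0^\infty\Phi\leq C_n\int g$. We shall also use that
\begin{equation}\label{inside}
 M_0(v^{-1}\ind_P)\geq1/\gamma_Q\quad\text{on }Q,\qquad\text{whenever }Q\subseteq P.
\end{equation}
By Vitali's lemma, any finite family of cubes with $\beta_Q>\tau$ has a disjoint subfamily whose triples $P$ satisfy
\begin{equation}\label{vitali}
 \text{each cube of the family lies in some }P,\qquad\sum_P|P|\leq3^n\Phi(\tau).
\end{equation}

For the weak-type inequality we may take $\lambda=1$. It suffices to bound the $u$-measure of a finite union of cubes with $\beta_Q>\gamma_Q$. Let $\mathcal F_j$ consist of those with $2^j\leq\gamma_Q<2^{j+1}$. Apply \eqref{vitali} to $\mathcal F_j$ with $\tau=2^j$. By \eqref{inside} and the hypothesis,
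\[
 u\Big(\bigcup_{Q\in\mathcal F_j}Q\Big)\leq\sum_Pu\big(\{M_0(v^{-1}\ind_P)>2^{-j-1}\}\big)\leq3^nC\,2^{j+1}\Phi(2^j).
\]
Summing over $j\in\mathbb Z$ gives a bound $C'\int g$.

For the strong-type inequality, reduce as in the proof of Theorem~\ref{char} to finitely many cubes $Q_j$ and disjoint sets $E_j\subseteq Q_j$. We must bound $\sum_j\mu_j\beta_{Q_j}$, where $\mu_j=u(E_j)/\gamma_{Q_j}$. By \eqref{inside} and the hypothesis, $\sum_{Q_j\subseteq P}\mu_j\leq C|P|$ for every cube $P$. Hence \eqref{vitali} yields
\[
 \sum_j\mu_j\beta_{Q_j}=\int_0^\infty\sum_{j:\,\beta_{Q_j}>\tau}\mu_j\,d\tau\leq3^nC\int_0^\infty\Phi\leq C'\int fv.\qedhere
\]
\end{proof}

\section*{AI usage}
The arguments and the text of this paper were produced by a language model.

\end{document}
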